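\documentclass[10pt]{article}
\usepackage[left=1.2in, right=1.2in, top=1in, bottom=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage{natbib}
\usepackage{hyperref}
\usepackage{microtype}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathcal{F}}
\DeclareMathOperator{\Reg}{Reg}

\title{Learning in Strategic Queuing with Single-Packet Buffers:\\ A Short Proof of Stability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We consider $n$ queues that use no-regret learning to send packets to $m$ servers, each of which can hold one packet.
\citet{PT26} proved that such a system is stable whenever its arrival rates $\lambda_i\le\lambda_{\max}$ and service rates $\mu_j$ satisfy $\sum_i\lambda_i<(1-\lambda_{\max})\sum_j\mu_j$, and that the factor $1-\lambda_{\max}$ is best possible.
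Their stability proof follows the longest queue, controls arrivals and regret at all queues simultaneously through a high-probability event, and ends with a moment theorem of Pemantle and Rosenthal.

We prove the same theorem in about a page, from first principles.
One linear inequality between expectations holds for each long queue separately, and a sum of exponentials combines these inequalities into a contraction.
No concentration bound or external drift theorem is needed.
We also prove the matching lower bound, and recover the tight Hamacher-sum guarantee for a single learner by counting the steps in which a server is busy.
\end{abstract}

\section{Introduction} \label{sec:introduction}

Routers that learn independently where to send their traffic are easy to deploy, but they waste capacity.
Several of them may pick the same server, or pick one that is still occupied, while another server has nothing to do.
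The basic question is how much extra capacity, or \emph{overprovisioning}, keeps the backlog bounded in spite of this waste.

We study the question in the model of \citet{Abel26}.
Queue $i$ receives packets at rate $\lambda_i$ and offers one packet per step to a server of its choice.
Server $j$ has room for a single packet, which it finishes with probability $\mu_j$ in each step.
A packet that is turned away stays at its queue.
All that is assumed about the queues is that they have low regret with respect to the best fixed server.

For arrival rates below $1/2$, \citet{Abel26} showed that the required ratio of total service rate to total arrival rate lies between $2$ and $3$.
\citet{PT26} settled the problem: when all arrival rates are at most $\lambda_{\max}$, the ratio is exactly $1/(1-\lambda_{\max})$.
Their proof is the only one we know of.
The purpose of this paper is to give a simpler one.

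\subsection{Our Results}

\paragraph{A Single Learner (Section~\ref{sec:bandits}).}
We begin with one queue that never runs out of packets.
\citet{PT26} show that no-regret learning guarantees a throughput equal to the Hamacher sum of the service rates, by summing geometric series over the gaps between visits to a server.
We obtain this guarantee and its tightness in a few lines (Theorems~\ref{thm:hamacher} and~\ref{thm:odds}).
These results illustrate the counting used later, but the stability proof does not depend on them.

\paragraph{Stability of Many Queues (Section~\ref{sec:stability}).}
Our main contribution is a new proof of their stability theorem, with no added hypothesis (Theorem~\ref{thm:main}).
Let $N_i$ be the length of queue $i$, let $N=\sum_i N_i$, and let $\mu=\sum_j\mu_j$.
We show that
\[Y_i=N+\mu N_i\]
decreases in expectation whenever queue $i$ is long, and deduce that $\sum_i e^{\theta Y_i}$ contracts in expectation, up to an additive constant, for a small $\theta>0$.
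These two statements are the entire argument.
We then prove that the factor $1/(1-\lambda_{\max})$ cannot be lowered (Theorem~\ref{thm:tight}).

\subsection{Related Work}

\paragraph{Learning in Strategic Queuing Systems.}
\citet{KSJS16} studied a queue that learns which server is best, and \citet{GT20} introduced competition among no-regret queues, both for servers without buffers.
The stability proofs of \citet{GT20}, of \citet{FHL22} for networks, and of \citet{Abel26} all rest on the theorem of \citet{PR99}, which bounds the moments of a process with negative drift.

The closest work is that of \citet{PT26}, who apply that theorem to the potential $N+\mu\max_i N_i=\max_i Y_i$.
The weight $\mu$ is their idea, as is the observation behind it: busy servers complete packets, while idle servers create regret.
Our Lemma~\ref{lem:drift} is a version of that tradeoff for one fixed queue.
The difference lies in how the queues are combined.
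Which queue attains the maximum at the end of a period depends on the randomness of that period, so bounds in expectation for a fixed queue do not directly control the maximum.
They therefore introduce an event on which all arrivals and all regrets are small, bound its probability using Chernoff and union bounds, compare the longest queues at the two ends of the period, and remove the conditioning (their Lemmas~4.3--4.5).
With a sum in place of the maximum, linearity of expectation replaces these steps.
The resulting recursion is solved by induction, so the Pemantle--Rosenthal theorem is not needed either.

\paragraph{Potential Functions.}
The tools we use are classical.
Exponentiating a process with negative drift is the method of \citet{Hajek82}.
Sums of exponentials are a standard substitute for the maximum in load balancing; see \citet{PTW10}.
Stability criteria built from several linear functions of the queue lengths appear in \citet{DM97} and \citet{BGT01}.
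We use these ideas, but none of the results of these papers.

\section{Preliminaries} \label{sec:preliminaries}

Time is discrete, and $[k]$ denotes $\{1,\ldots,k\}$.
A \emph{period} is a fixed set of consecutive steps, and $\F$ denotes the history preceding the period under discussion.
The definitions below are those of \citet{PT26}.

\subsection{No-Regret Learning}

In step $t$ a learner picks an action $a_t\in[m]$.
Write $u_t(j)\in[0,1]$ for the utility that action $j$ would have earned in this step, given the actual past.
Over a period of length $T$, the utility and regret of the learner are
\[U_T=\sum_t u_t(a_t), \qquad \Reg_T=\max_{j\in[m]}\sum_t u_t(j)-U_T.\]
The learner is \emph{no-regret} if $\E(\Reg_T)\le o(T)$ over the first $T$ steps.
It is \emph{no-regret with high probability} if for each $\eta>0$ there is a nonnegative function $r_\eta(T)=o(T)$ such that, once $T$ is large enough, $\Pr(\Reg_T\le r_\eta(T)\mid\F)\ge1-\eta$ for all periods of length $T$ and all histories.

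Regret never exceeds $T$, so the latter property gives $\E(\Reg_T\mid\F)\le r_\eta(T)+\eta T$ for large $T$.
As $\eta$ is arbitrary, there is a function $r(T)=o(T)$ such that
\begin{equation}\label{eq:regret}
\E(\Reg_T\mid\F)\le r(T) \qquad\text{for all periods of length $T$ and all histories.}
\end{equation}
Our stability proof uses only~\eqref{eq:regret}.
Since there are finitely many learners, we may take the same $r$ for all of them.

\subsection{Strategic Queuing Systems}

The system has $n$ queues with arrival rates $\lambda_i\in(0,1)$ and $m$ servers with service rates $\mu_j\in(0,1)$.
We write $\lambda=\sum_i\lambda_i$ and $\mu=\sum_j\mu_j$.
Queues and buffers start empty, and each step has three phases.
\begin{enumerate}
\item Queue $i$ gains a packet with probability $\lambda_i$.
\item Each nonempty queue offers a packet to one server. A server whose buffer is empty and that receives offers accepts one of them, by an arbitrary rule. All other packets stay at their queues.
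\item Server $j$ tosses a coin that succeeds with probability $\mu_j$. On a success, the packet in its buffer, if there is one, leaves the system.
\end{enumerate}
Every arrival and every coin is independent of all that precedes it.
For a queue with a packet to offer, $u_t(j)$ is $1$ if server $j$ would have accepted that packet, with the offers of the other queues unchanged, and is $0$ otherwise.
For an empty queue, all utilities are $0$.
The utility of a queue thus counts its accepted packets.

The system is \emph{stable} if $\sup_t\E(N(t))<\infty$, where $N(t)$ is the number of packets at the queues after step $t$.
It has \emph{overprovisioning factor at least $\alpha$} if $\mu>\alpha\lambda$.

Call a server \emph{busy} in a step if it holds a packet at the start of the third phase.
In a given period, let $B_j$ count the steps in which server $j$ is busy, and let $S_j$ count the packets it completes.
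The coin of a step is independent of whether the server is busy in that step, so summing over the steps gives
\begin{equation}\label{eq:service}
\E(S_j\mid\F)=\mu_j\,\E(B_j\mid\F).
\end{equation}

\section{Geometric Recharging Bandits} \label{sec:bandits}

Suppose there is one queue, with an unlimited supply of packets.
Then $u_t(j)=1$ exactly when buffer $j$ is empty at the start of step $t$.
If server $j$ was last chosen $d$ steps earlier, this has probability $1-(1-\mu_j)^d$.
This is the \emph{geometric recharging bandits} problem of \citet{PT26}, a case of the recharging bandits of \citet{KI18}.
Put
\[\rho_j=\frac{\mu_j}{1-\mu_j},\qquad \rho=\sum_j\rho_j,\qquad h=\frac{\rho}{1+\rho}.\]
The number $h$ is the \emph{Hamacher sum} of the service rates.
In this section the period consists of the first $T$ steps, and $C_j=\sum_{t\le T}u_t(j)$.

\begin{theorem}[\citealp{PT26}]\label{thm:hamacher}
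Every learner satisfies $\E(U_T)\ge h\,(T-\E(\Reg_T))$.
In particular, a no-regret learner has $\liminf_{T\to\infty}\E(U_T)/T\ge h$.
\end{theorem}

\begin{proof}
Let $P_j$ count the packets accepted by server $j$, so that $S_j\le P_j$ and $\sum_jP_j=U_T$.
A server is busy when it either starts the step full or accepts a packet, hence $B_j=T-C_j+P_j$.
By~\eqref{eq:service}, $\E(P_j)\ge\mu_j\E(T-C_j+P_j)$, that is,
\[\E(P_j)\ge\rho_j\,\E(T-C_j)\ge\rho_j\,\E(T-U_T-\Reg_T).\]
Sum over $j$ and solve for $\E(U_T)$.
\end{proof}

The policy that they use to attain this bound can be checked just as quickly.

\begin{theorem}[\citealp{PT26}]\label{thm:odds}
The learner that chooses server $j$ with probability $\pi_j=\rho_j/\rho$, independently in each step, is no-regret and has $\E(U_T)/T\to h$.
\end{theorem}

\begin{proof}
For each $j$, the sequence $u_t(j)$ is a two-state Markov chain.
It moves from $0$ to $1$ with probability $\mu_j$, and from $1$ to $0$ with probability $\pi_j(1-\mu_j)=\mu_j/\rho$, so its stationary mean is $h$.
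Hence $C_j/T\to h$ almost surely, and by bounded convergence both $\E(U_T)=\sum_j\pi_j\E(C_j)$ and $\E(\max_jC_j)$ equal $hT+o(T)$.
\end{proof}

\section{Stability of Queuing Systems} \label{sec:stability}

We now return to $n$ queues with random arrivals and prove the main theorem.

\begin{theorem}[{\citealp[Theorem~4.1]{PT26}}]\label{thm:main}
Suppose that all queues are no-regret with high probability, that $\lambda_i\le\lambda_{\max}$ for all $i$, and that
\[\Delta:=(1-\lambda_{\max})\mu-\lambda>0.\]
Then the system is stable.
\end{theorem}

Cut time into periods of length $W$.
Since $r(W)=o(W)$, we can fix $W$ so that
\begin{equation}\label{eq:W}
\Delta W\ge\mu\,r(W)+m+1.
\end{equation}
Let $N_i$ be the length of queue $i$ at the start of a period, let $N=\sum_iN_i$, and let $Y_i=N+\mu N_i$.
A prime marks the value of a quantity at the end of the period.
The first lemma contains all that we need about learning.

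\begin{lemma}[Linear Drift]\label{lem:drift}
For each queue $i$, on the event $N_i\ge W$ we have $\E(Y_i'-Y_i\mid\F)\le-1$.
\end{lemma}

\begin{proof}
Let $U_i$ be the number of packets accepted from queue $i$ during the period, and let $S=\sum_jS_j$.
Since $N_i\ge W$, the queue has a packet to offer in every step.
A server that is not busy in a step had an empty buffer and received no offer, so it would have accepted this packet.
Thus $\sum_tu_t(j)\ge W-B_j$, and~\eqref{eq:regret} gives
\[\E(U_i\mid\F)\ge W-\E(B_j\mid\F)-r(W)\qquad\text{for every }j.\]
Multiply by $\mu_j$, sum over $j$, and use~\eqref{eq:service}:
\begin{equation}\label{eq:key}
\E(S+\mu U_i\mid\F)\ge\mu W-\mu\,r(W).
\end{equation}
The buffers hold at most $m$ packets when the period starts, so at least $S-m$ packets leave the queues during it.
Arrivals contribute $(\lambda+\mu\lambda_i)W$ to $Y_i$ in expectation.
Therefore
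\[\E(Y_i'-Y_i\mid\F)\le(\lambda+\mu\lambda_i)W+m-\E(S+\mu U_i\mid\F)\le-\Delta W+\mu\,r(W)+m,\]
which is at most $-1$ by~\eqref{eq:W}.
\end{proof}

The lemma says nothing about short queues.
But a short queue has $Y_i\approx N$, whereas a longest queue has $Y_i\ge(1+\mu/n)N$.
After exponentiation, the short queues are therefore negligible as soon as $N$ is large.
To make this precise, define
\[K=(n+\mu)W,\qquad \theta=\frac1{2K^2},\qquad \Psi=\sum_{i=1}^ne^{\theta Y_i}.\]
Each queue length changes by at most one per step, so $|Y_i'-Y_i|\le K$.
Note also that $\theta K\le1$.

\begin{lemma}[Contraction]\label{lem:contraction}
There is a constant $C>0$ such that $\E(\Psi'\mid\F)\le(1-\theta/4)\Psi+C$ for all periods and all histories.
\end{lemma}

\begin{proof}
If $N_i\ge W$, then Lemma~\ref{lem:drift} and the inequality $e^x\le1+x+x^2$ for $|x|\le1$ give
\[\E(e^{\theta Y_i'}\mid\F)\le(1-\theta+\theta^2K^2)\,e^{\theta Y_i}=(1-\theta/2)\,e^{\theta Y_i}.\]
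If $N_i<W$, then $Y_i'\le N+\mu W+K\le N+2K$.
Summing over all queues,
\[\E(\Psi'\mid\F)\le(1-\theta/2)\Psi+ne^{\theta(N+2K)}.\]
Some queue holds at least $N/n$ packets, so $\Psi\ge e^{\theta(1+\mu/n)N}$.
The last term above is thus at most $(\theta/4)\Psi+C$, where
\[C=\sup_{x\ge0}\Big(ne^{\theta(x+2K)}-\frac\theta4\,e^{\theta(1+\mu/n)x}\Big).\]
This supremum is finite because $\mu>0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Initially $\Psi=n$.
By Lemma~\ref{lem:contraction} and induction, $\E(\Psi)\le n+4C/\theta$ at the start of every period.
Since $\theta N\le e^{\theta N}\le\Psi$, and $N$ grows by at most $nW$ within a period, $\E(N(t))$ is bounded uniformly in $t$.
\end{proof}

\begin{remark}
The proof shows that $\sup_t\E(e^{\theta N(t)})<\infty$, so the backlog has a uniform exponential tail.
(This would also follow by applying the theorem of \citet{Hajek82} to the potential of \citet{PT26}.)
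Moreover, learning enters only through~\eqref{eq:key}.
It is thus enough that each queue has low expected regret against one mixed strategy, the one that picks server $j$ with probability $\mu_j/\mu$, over periods of one length $W$ satisfying~\eqref{eq:W}.
\end{remark}

It remains to show that the factor is tight.
We use the example of \citet[Theorem~4.9]{PT26}, which for $\lambda=1/2$ goes back to \citet{Abel26}.
We verify it directly in the queuing model, taking account of the steps in which the queue is empty.

\begin{theorem}[\citealp{PT26}]\label{thm:tight}
Let a single queue of arrival rate $\lambda\in(0,1)$ choose independently and uniformly among $m$ servers, each of rate
\[s=\frac{\lambda}{(1-\lambda)m+\lambda}.\]
The queue is no-regret with high probability, and the system is unstable.
Moreover, $\mu/\lambda\to1/(1-\lambda)$ as $m\to\infty$.
\end{theorem}

\begin{proof}
Let $c=\mu/\lambda=m/((1-\lambda)m+\lambda)$.
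The claimed limit is immediate, and $c=1-s+ms\ge1$.
Let $\F_t$ be the history through step $t$.

\emph{Instability.}
Let $b(t)$ be the number of full buffers after step $t$.
Given $\F_t$, let $p$ be the probability that a packet is accepted in the next step.
Then $p\le1-b(t)/m$, and so
\begin{align*}
\E(N(t+1)-N(t)\mid\F_t)&=\lambda-p,\\
\E(b(t+1)-b(t)\mid\F_t)&=(1-s)p-s\,b(t)\ge(1-s)p-ms(1-p)=c\,(p-\lambda).
\end{align*}
Hence $X_t=cN(t)+b(t)$ is a nonnegative submartingale.
If the system were stable, $\E(X_t)$ would be bounded, and $X_t$ would converge almost surely by Doob's convergence theorem.
But $X_t$ rises by at least $1$ whenever a packet arrives and all $m$ coins fail, and almost surely this happens infinitely often.

\emph{No regret.}
Let the queue draw $a_t$ even when it is empty.
Fix a server $j$ and put $D_t=u_t(j)-u_t(a_t)$.
With probability $q=s^m$, all coins of a step succeed and leave every buffer empty.
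From such a step onward the process is symmetric in the servers.
As $a_t$ is uniform and independent of $u_t(\cdot)$, every later $D_t$ then has conditional mean zero.
Since $|D_t|\le1$, it follows that $|\E(D_t\mid\F_\tau)|\le(1-q)^{t-\tau-1}$ for $\tau<t$.
Over any period of length $T$, therefore,
\[\E\Big(\Big(\sum_tD_t\Big)^2\;\Big|\;\F\Big)\le T+2\sum_{\tau<t}(1-q)^{t-\tau-1}\le(1+2/q)\,T.\]
By Markov's inequality and a union bound over $j$, the regret exceeds $\sqrt{m(1+2/q)T/\eta}$ with conditional probability at most $\eta$.
\end{proof}

Taking $\lambda=\lambda_{\max}$ and $m$ large gives, for every $\varepsilon>0$, an unstable system with overprovisioning factor at least $(1-\varepsilon)/(1-\lambda_{\max})$.
Together with Theorem~\ref{thm:main}, this shows that the tight factor is $1/(1-\lambda_{\max})$.

\section{Conclusion} \label{sec:conclusion}

The tight stability condition for no-regret queues with single-packet buffers comes from one inequality, namely~\eqref{eq:key}: up to regret, the rate at which the servers complete packets, plus $\mu$ times the rate at which any long queue places them, is at least $\mu$.
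The passage from this inequality to stability uses only bounded increments and the fact that some queue holds a $1/n$ share of the backlog.

This separation may help with the questions that \citet{PT26} leave open, such as the overprovisioning needed with larger buffers.
Lemma~\ref{lem:contraction} works with any positive weight in place of $\mu$ in the definition of $Y_i$, so in such a model it would suffice to prove an analogue of Lemma~\ref{lem:drift}.

\end{document}
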